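\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\tr{\operatorname{tr}}
\def\cN{{\mathcal{N}}}
\def\cS{{\mathcal{S}}}
\def\cP{{\mathcal{P}}}

\title{Entropy budget for Hawking evaporation with arbitrary accretion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the tripartite ``average subsystem'' model of Alonso-Serrano and Visser, the entropies of a black hole and of its Hawking radiation balance to within 1 nat. That model takes the global state to be uniformly random, and it allows neither accretion nor entropy production. We remove all three restrictions. The hole starts in an arbitrary state, absorbs matter that may be arbitrarily entangled with it and with the rest of the universe, and radiates qubits through any number of independent scrambling steps. We prove that the average von Neumann entropy of the hole, or of the radiation, together with any part of the environment, is given to within 1 nat by an explicit convex minimization. (This assumes that the hole has dimension at least 9. For smaller holes the error is below $3/2$ nat.) The bound depends neither on the state nor on the number of emissions, whereas both the minimal-cut formula and the second R\'enyi entropy can be wrong by unbounded amounts. We obtain closed-form budgets in several cases. In particular, a stationary Hayden--Preskill mirror retains an amount of information that grows logarithmically with time.
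\end{abstract}

\section{Introduction}

Hawking's discovery that black holes radiate thermally \cite{Hawking} raised the question of how entropy is shared between a hole and its radiation if the process is unitary. Page \cite{Page:subsystem,Page:curve} answered it for a hole formed in a pure state, by averaging over all pure states of (hole)+(radiation). Alonso-Serrano and Visser \cite{ASV,ASV:flux} added the rest of the universe as a third subsystem, so that the young hole can carry its Bekenstein entropy. They found that the average entropies of hole and radiation then add up to a constant, to within 1 nat. Their environment is only a spectator, however, and their state is uniformly random. A real hole starts in some particular state, swallows matter, and produces entropy as it radiates.

These effects are commonly modelled by a long sequence of random unitaries \cite{HP,alpha,AEHPV,Gyongyosi}. For a general state the entropies in that model were not known even at leading order, because the usual minimal-cut rule can fail \cite{AP}. In order to find them we first consider the emission of a single quantum, and bound its effect on a weighted determinant. This bound can be iterated without accumulating errors. The outcome is that each entry $S$ of the tripartite budget satisfies
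\[
0\;\le\;\langle S\rangle-\inf_{\sigma}\Big\{-2\tr\Big[\rho\,\ln\sum_{k=0}^N\sqrt{a_k\,\sigma_k}\,\Big]\Big\}\;<\;1\ \hbox{nat}.
\]
Here $\rho$ is the input state, $N$ is the number of emissions, the $a_k$ are explicit functions of the dimensions, and the $\sigma_k$ are positive operators of total trace at most one. The precise statement is in section \ref{S:main}.

All Hilbert spaces are finite dimensional, entropies are in nats, and $\|Z\|^2=\tr Z^\dagger Z$. An operator on a subsystem is extended by the identity when it is combined with operators on a larger system. Its own trace and norm are taken on the subsystem.

\section{Entropy/information in a single emission}

The von Neumann entropy of a density matrix $Y$ can be written in terms of determinants,
\begin{equation}\label{E:det}
S(Y)=\int_0^\infty\big[\ln\det(1+\lambda Y)-\ln(1+\lambda)\big]\,\frac{d\lambda}{\lambda^2},
\end{equation}
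where the integrand is non-negative. (See \cite{JM} for representations of this kind.) To check this, integrate $[\ln(1+\lambda y)-y\ln(1+\lambda)]/\lambda^2$ by parts to get $-y\ln y$, and sum over eigenvalues.

Now let a system $A$ be scrambled by a random unitary $U$ and split into a hole $H$ of dimension $n\ge2$ and a quantum $R$ of dimension $d\ge2$. Let $X$ be any spectator system, and write $\cN(Z)=\tr_R(UZU^\dagger)$ for operators $Z$ on $AX$. We assume only that $U$ is a unitary 2-design, meaning that averages of $U^{\otimes2}\otimes\bar U^{\otimes2}$ take their Haar values. For Hermitian $Z$ we then have the standard identity \cite{Lubkin,DBWR}
\begin{equation}\label{E:second}
\big\langle\|\cN(Z)\|^2\big\rangle=\alpha\,\|Z\|^2+\beta\,\|\tr_AZ\|^2,
\qquad
\alpha=\frac{d(n^2-1)}{n^2d^2-1},\qquad \beta=\frac{n(d^2-1)}{n^2d^2-1}.
\end{equation}
(Averaging the swap of two copies of $H$ gives $\alpha$ times the swap of two copies of $A$, plus $\beta$. Taking traces with and without the latter swap gives $\alpha nd+\beta=n$ and $\alpha+\beta nd=d$.) We shall also need
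\begin{equation}
\theta=\alpha d=1-\frac{d^2-1}{n^2d^2-1},\qquad c_d=\frac{2(d^2-1)}{d^4}\le\frac38 .
\end{equation}

For $Z\ge0$, $t>0$, and positive definite weights $P,P'$ on $X$, define
\begin{equation}
L_t(Z;P)=\frac1t\ln\det(1+tPZ),\qquad J(P,P')=\tr\big(PP'^{-1}+P'P^{-1}-2\big)\ge0 .
\end{equation}
The result of this section is that, for all such $Z,t,P,P'$,
\begin{equation}\label{E:step}
\big\langle L_t(\cN(Z);P')\big\rangle\;\le\;L_{t\alpha}(Z;P)+\frac{J(P,P')}{4c_d\theta^2\,t\beta}.
\end{equation}
So we may undo one emission and change the weight at the same time, for a price that is quadratic in the change. (Auxiliary weights of this kind are familiar from large-matrix approximations to log-determinants \cite{HLN}. The inequality (\ref{E:step}) holds at finite dimension, whatever the size of $X$.)

\subsection{A matrix inequality}

Let $\Delta$ be a Hermitian operator on $\mathbb{C}^d\otimes\mathcal{K}$, for any space $\mathcal K$, with $1+\Delta>0$ and $\tr_{\mathbb{C}^d}\Delta=0$. We first show that
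\begin{equation}\label{E:matrix}
\ln\det(1+\Delta)\le-c_d\,\|\Delta\|^2 .
\end{equation}

Put $q=d^2-1$ and fix $s\ge0$. Let $\Pi$ project onto the eigenvectors of $\Delta$ with eigenvalue above $qs$. Let $\hat\Pi$ be the identity on $\mathbb{C}^d$ tensored with the support projector of $\tr_{\mathbb{C}^d}\Pi$. Then $\hat\Pi\ge\Pi$ and $\tr(\hat\Pi\Delta)=0$. Every vector has Schmidt rank at most $d$, so $\tr\hat\Pi\le d^2\tr\Pi$. Testing with the projector $\hat\Pi-\Pi$, and writing $(\cdot)_+$ for the positive part, we get
\begin{equation}\label{E:major}
\tr(-\Delta-s)_+\;\ge\;\tr\big[(\hat\Pi-\Pi)(-\Delta-s)\big]\;\ge\;\tr(\Pi\Delta)-qs\tr\Pi\;=\;\tr(\Delta-qs)_+ .
\end{equation}
The left side vanishes for some $s<1$, so every eigenvalue of $\Delta$ is smaller than $q$.

Let $\chi(x)=x-\ln(1+x)-c_dx^2$. For $0\le y<1$, Taylor's formula gives
\[
\chi(-y)=\int_0^1\chi''(-s)\,(y-s)_+\,ds,\qquad \chi''(-s)=(1-s)^{-2}-2c_d>0 .
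\]
Integrating (\ref{E:major}) against $\chi''(-s)$ therefore yields $\sum_{x<0}\chi(x)\ge\sum_{x>0}q\,\chi(-x/q)$, where $x$ runs over the eigenvalues of $\Delta$. Hence
\[
\tr\chi(\Delta)\ge\sum_{x>0}\big[\chi(x)+q\,\chi(-x/q)\big].
\]
With $x=qy$, each bracket equals $-\ln(1+qy)-q\ln(1-y)-c_d\,q(q+1)y^2$. This vanishes at $y=0$, and its derivative is
\[
q(q+1)\,y\left[\frac1{(1+qy)(1-y)}-2c_d\right]\ge0,
\]
because $(1+qy)(1-y)\le(q+1)^2/(4q)=1/(2c_d)$. So $\tr\chi(\Delta)\ge0$. Since $\tr\Delta=0$, this is (\ref{E:matrix}).

\subsection{The determinant after one emission}

We prove (\ref{E:step}) first for $t=1$ and $P'=1$. Let $K_j=\langle j|_R\,U$, and define
\[
\Gamma=\sum_{i,j=1}^d|i\rangle\langle j|\otimes K_i^\dagger K_j,\qquad
Q=\frac{Z}{1+Z/d},\qquad
\Delta=Q^{1/2}\Big(\Gamma-\frac1d\Big)Q^{1/2}.
\]
The operators $\Gamma$ and $\Delta$ act on $\mathbb{C}^d\otimes AX$. We have $\tr_{\mathbb{C}^d}\Gamma=1$, and so $\tr_{\mathbb{C}^d}\Delta=0$.

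For any $W\ge0$ on $AX$, the block row $T=(K_1W^{1/2},\dots,K_dW^{1/2})$ satisfies $TT^\dagger=\cN(W)$ and $T^\dagger T=W^{1/2}\Gamma W^{1/2}$. These two operators thus have the same non-zero eigenvalues. We use this for $W=Z$ and for $W=Q$. Together with the identity
\[
1+Z^{1/2}\Gamma Z^{1/2}=(1+Z/d)^{1/2}(1+\Delta)(1+Z/d)^{1/2},
\]
which also shows that $1+\Delta>0$, it gives
\[
\ln\det(1+\cN(Z))=d\ln\det(1+Z/d)+\ln\det(1+\Delta),\qquad
\|\Delta\|^2=\|\cN(Q)\|^2-\frac1d\|Q\|^2 .
\]
Now apply (\ref{E:matrix}) and average with (\ref{E:second}):
\begin{equation}\label{E:raw}
\big\langle L_1(\cN(Z);1)\big\rangle\le L_{1/d}(Z;1)+c_d\Big(\frac1d-\alpha\Big)\|Q\|^2-c_d\,\beta\,\|\tr_AQ\|^2 .
\end{equation}
The middle term can be absorbed into the first. For $z\ge0$, $0<\tau\le1/d$ and $y=\tau z/(1+\tau z)$,
\[
-\frac{\partial}{\partial\tau}\,\frac{\ln(1+\tau z)}{\tau}=\frac{-\ln(1-y)-y}{\tau^2}\ge\frac{y^2}{2\tau^2}\ge\frac12\Big(\frac{z}{1+z/d}\Big)^2 .
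\]
Integrating from $\alpha$ to $1/d$, and using $c_d<1/2$, we see that the first two terms on the right of (\ref{E:raw}) add up to at most $L_\alpha(Z;1)$. Furthermore $Q\ge\theta Z/(1+\alpha Z)\ge0$. Therefore
\begin{equation}\label{E:gain}
\big\langle L_1(\cN(Z);1)\big\rangle\le L_\alpha(Z;1)-c_d\theta^2\beta\,\|\phi\|^2,
\qquad \phi=\tr_A\frac{Z}{1+\alpha Z}.
\end{equation}

The negative term in (\ref{E:gain}) pays for the change of weight. Put $D_1=(1+\alpha Z)^{-1/2}$ and $D_2=(\alpha Z)^{1/2}D_1$, so that $D_1^2+D_2^2=1$. The logarithm is operator concave, so Jensen's operator inequality \cite{HansenPedersen} gives $\ln(D_1^2+D_2PD_2)\ge D_2(\ln P)D_2$. The trace of this inequality reads
\[
L_\alpha(Z;P)-L_\alpha(Z;1)\ge\tr(\phi\ln P).
\]
Completing the square, and using $(\ln p)^2\le p+p^{-1}-2$, we find
\[
-\tr(\phi\ln P)-c_d\theta^2\beta\|\phi\|^2\le\frac{\|\ln P\|^2}{4c_d\theta^2\beta}\le\frac{J(P,1)}{4c_d\theta^2\beta}.
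\]
This proves (\ref{E:step}) for $t=1$ and $P'=1$. For the general case, replace $Z$ by $tP'^{1/2}ZP'^{1/2}$ and $P$ by $P'^{-1/2}PP'^{-1/2}$, note that $\cN$ commutes with multiplication by operators on $X$, and divide by $t$.

\section{Hawking evaporation with accretion}

We use the sequential model of references \cite{alpha,AEHPV,Gyongyosi}, with no restriction on its input. There is an initial hole $H_0$, infalling matter $F_1,\dots,F_N$, and an environment $E$. Their joint state is an arbitrary fixed pure state. At step $k$ a unitary
\begin{equation}
U_k:\;H_{k-1}\otimes F_k\longrightarrow H_k\otimes R_k
\end{equation}
absorbs $F_k$ and emits $R_k$. The $U_k$ are independent 2-designs. We write $n_k=\dim H_k$ and $d_k=\dim R_k$, both at least 2, and we let $\alpha_k,\beta_k,\theta_k$ be the corresponding constants. The number $\ln n_k$ represents the Bekenstein entropy after step $k$, and it may rise or fall. One-dimensional $F_k$ describe an isolated hole, while $F_k$ in a pure ``vacuum'' state describe entropy production.

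After $N$ steps we have a pure tripartite state of the hole $H=H_N$, the radiation $R=R_1\cdots R_N$, and $E$. (The time $N$ is arbitrary. Matter that has not yet fallen in is counted as part of $E$.) Split the environment in any way as $E=E_1E_2$. We want the entropy
\begin{equation}
S=S_{HE_1}=S_{RE_2}.
\end{equation}
This is $S_H$ when $E_1$ is trivial, and $S_R$ when $E_1=E$. The third entry of the budget, $S_E=S_{HR}$, does not depend on the dynamics.

\subsection{Average purity}

Define the nested systems
\begin{equation}
X_0=H_0F_1\cdots F_NE_1,\qquad X_k=F_{k+1}\cdots F_NE_1\quad(1\le k\le N).
\end{equation}
For an operator $\nu$ on $X_0$, let $\nu_k$ be its partial trace down to $X_k$. Let $\rho$ be the initial density matrix of $X_0$. From now on $\cN$ denotes the channel from $X_0$ to $HE_1$ formed by all $N$ steps, so that $S=S(\cN(\rho))$. The first $k$ steps do not act on $X_k$, so iterating (\ref{E:second}) gives, for Hermitian $\nu$,
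\begin{equation}\label{E:purity}
\cP(\nu)\equiv\big\langle\|\cN(\nu)\|^2\big\rangle=\sum_{k=0}^Na_k\|\nu_k\|^2,
\qquad a_0=\prod_{j=1}^N\alpha_j,\qquad a_k=\beta_k\prod_{j>k}\alpha_j\quad(k\ge1).
\end{equation}

\subsection{A variational entropy}

Call $(\sigma_0,\dots,\sigma_N)$ admissible if $\sigma_k\ge0$ acts on $X_k$ and $\sum_k\tr\sigma_k\le1$. We define
\begin{equation}\label{E:S}
\cS(\rho)=\inf\big\{-2\tr(\rho\ln u)\big\},\qquad u=\sum_{k=0}^N\sqrt{a_k\sigma_k},
\end{equation}
where the infimum is over admissible families with $u>0$. It involves no random matrices. In the variables $v_k=\sqrt{\sigma_k}$ it is a convex problem on a compact convex set.

The function $\cS$ is finite, and is an infimum of linear functions of $\rho$. It is thus concave and upper semicontinuous, which implies
\begin{equation}\label{E:cont}
\cS\big((1-\epsilon)\rho+\epsilon/\dim X_0\big)\to\cS(\rho)\qquad(\epsilon\to0).
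\end{equation}

To characterize the optimum, note that the concave function $w\mapsto\tr(\rho\ln w)$ has gradient
\begin{equation}\label{E:nu}
\nu=\int_0^\infty(u+s)^{-1}\rho\,(u+s)^{-1}\,ds\;\ge0
\end{equation}
at $w=u>0$, and that $\tr(\nu u)=1$. The tangent inequality, applied to $w/\tr(\nu w)$, gives
\begin{equation}\label{E:tangent}
\tr(\rho\ln w)\le\tr(\rho\ln u)+\ln\tr(\nu w)\qquad\hbox{for all } w>0 .
\end{equation}
By convexity, a family is optimal exactly when it maximizes the linear function $\sum_k\sqrt{a_k}\,\tr(\nu_kv_k)$ built from its own gradient. By the Cauchy--Schwarz inequality that maximum is $\cP(\nu)^{1/2}$, and it is attained only at $v_k=\sqrt{a_k}\,\nu_k/\cP(\nu)^{1/2}$. Since $\tr(\nu u)=1$, an operator $u>0$ is optimal exactly when
\begin{equation}\label{E:fixed}
u=\sum_{k=0}^Na_k\nu_k,\qquad\hbox{and then}\qquad\cP(\nu)=1 .
\end{equation}
If $\rho>0$ an optimal $u>0$ exists, because the objective diverges as $u$ becomes singular.

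There is also a dual form. Let $D_M(\rho\|\nu)=\sup_{w>0}[\tr(\rho\ln w)-\ln\tr(\nu w)]$, which is the measured relative entropy \cite{BFT}. For any density matrix $\nu$ and any admissible family we have $\tr(\nu u)\le\cP(\nu)^{1/2}$. Hence
\begin{equation}\label{E:dual}
\cS(\rho)\ge\sup_\nu\big\{-\ln\cP(\nu)-2D_M(\rho\|\nu)\big\}\ge-\ln\cP(\rho).
\end{equation}
For $\rho>0$ the first inequality is an equality, as one sees from (\ref{E:tangent}) and (\ref{E:fixed}) by normalizing the optimal gradient.

\section{Average subsystems and minimal cuts}

The model of Alonso-Serrano and Visser \cite{ASV,ASV:flux} is the special case in which nothing falls in and the initial state is itself averaged uniformly. The dimensions then satisfy $n_Hn_R=n_0$, and for $n_E\ge n_0$ they obtained
\begin{equation}\label{E:ASV}
\langle S_H\rangle+\langle S_R\rangle\approx\ln n_0,\qquad
\langle I_{H:R}\rangle=\langle S_H+S_R-S_E\rangle\le\frac{n_0}{2n_E},
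\end{equation}
the first relation holding to within 1 nat. Wang, Li and Braunstein \cite{WLB} have since put this average mutual information in a closed integral form. Both results rest on Page's exact formula, and so they are tied to the uniform ensemble.

With accretion, the standard estimate is the minimal-cut (or ``island'') formula,
\begin{equation}\label{E:mincut}
S\approx\min_{0\le k\le N}\Big\{S(\rho_k)+\ln n_k+\sum_{j>k}\ln d_j\Big\},
\end{equation}
with $\ln n_k$ omitted at $k=0$. Gyongyosi \emph{et al}.~\cite{Gyongyosi} obtained formulas of this type in the sequential model by the replica method, for large dimensions and product infalling states. Akers and Penington \cite{AP} showed that such formulas can fail at leading order. They gave conditions for validity in terms of smooth min- and max-entropies, but no general formula for the intermediate regime. Free probability has been used to treat classes of states in that regime, for a fixed network in a large-dimension limit \cite{Wang,CLPWW}.

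For arbitrary states and a single random unitary there are the decoupling theorems \cite{DBWR}. The version closest to our problem is due to Berta, Cheng and Yao \cite{BCY}. It bounds the decoupling error in relative entropy, and so bounds $\langle S\rangle$ from below. Their converse matches this at the level of the many-copy error exponent, in a range of rates.

Two difficulties remain. Different parts of the wavefunction may prefer different cuts, and the $\rho_k$ that decide between them need not commute. Also, $N$ is of the order of the Bekenstein entropy, so that even a small fixed error per emission would spoil the budget. To our knowledge, no earlier result determines $\langle S\rangle$ with an error bounded uniformly in both the state and $N$.

\section{Tripartite entanglement with accretion}\label{S:main}

Our main result is the following. \emph{For every initial state, every splitting of the environment, and every number of steps,}
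\begin{equation}\label{E:main}
\cS(\rho)\;\le\;-\ln\big\langle e^{-S}\big\rangle\;\le\;\langle S\rangle\;\le\;\cS(\rho)+C,
\qquad
C=\max_{1\le k\le N}\,\ln\frac{d_k^4}{2(d_k^2-1)\,\theta_k^2}.
\end{equation}
Note that $C$ is a maximum over the steps and not a sum. If the quanta are qubits, and $n$ is the smallest of $n_1,\dots,n_N$, then
\begin{equation}\label{E:C}
C=\ln\left[\frac83\Big(\frac{4n^2-1}{4n^2-4}\Big)^{2}\right]<
\begin{cases}1,&n\ge9,\\[2pt] 3/2,&n\ge2.\end{cases}
\end{equation}
(The bracket decreases with $n$. It equals $25/6$ at $n=2$, and is below $2.717$ at $n=9$.) The middle inequality in (\ref{E:main}) is Jensen's inequality. We now prove the other two.

\subsection{Lower bound}

By (\ref{E:cont}) and the continuity of the entropy we may assume $\rho>0$. Let $u$ be optimal and let $\nu$ be its gradient (\ref{E:nu}). Neither depends on the unitaries.

Fix the unitaries, and put $Y=\cN(\rho)>0$ and $w=\cN^\dagger(Y^{1/2})$. The adjoint $\cN^\dagger$ tensors with the identity on $R$ and conjugates by a unitary, so $\ln w=\frac12\cN^\dagger(\ln Y)$. From (\ref{E:tangent}) and the Cauchy--Schwarz inequality,
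\[
-\frac S2=\tr(\rho\ln w)\le-\frac{\cS}2+\ln\tr\big[\cN(\nu)Y^{1/2}\big]\le-\frac{\cS}2+\ln\|\cN(\nu)\| .
\]
That is, $e^{\cS-S}\le\|\cN(\nu)\|^2$. By (\ref{E:purity}) and (\ref{E:fixed}) the right side has average $\cP(\nu)=1$. This is the first inequality in (\ref{E:main}).

\subsection{Upper bound}

Put $\kappa=e^C/4$, so that $\kappa\ge1/(4c_{d_k}\theta_k^2)>1/2$ for every $k$. Fix $\lambda>0$ and non-random weights $P_k>0$ on $X_k$, with $P_{N+1}=1$. Write $J_k=J(P_k,P_{k+1})$, the trace being over $X_k$. Let $Y_k$ be the state of $H_kX_k$ after $k\ge1$ steps, let $Y_0=\rho$, and let $t_k=\prod_{j>k}\alpha_j$.

Since $U_k$ is independent of $Y_{k-1}$, we can apply (\ref{E:step}) at step $k$:
\begin{equation}\label{E:iterate}
\big\langle L_{t_k}(\lambda Y_k;P_{k+1})\big\rangle\le\big\langle L_{t_{k-1}}(\lambda Y_{k-1};P_k)\big\rangle+\frac{\kappa J_k}{a_k}.
\end{equation}
After $N$ applications we are left with $L_{a_0}(\lambda\rho;P_1)$. To bound it, put
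\[
M=a_0\lambda\,P_1^{1/2}\rho P_1^{1/2},\qquad \tilde P=P_1^{-1/2}P_0P_1^{-1/2},\qquad V=\min(1,\tilde P).
\]
Apply $\ln\det W\le\tr(W-1)$ to $W=V^{1/2}(1+M)V^{1/2}$, and use $v-1-\ln v\le\frac12(\ln v)^2$ for $0<v\le1$. This gives
\[
\ln\det(1+M)\le\tr(VM)+\tr(V-1-\ln V)\le\tr(\tilde PM)+\tfrac12\|\ln\tilde P\|^2\le a_0\lambda\tr(\rho P_0)+\kappa J_0 .
\]
Dividing by $a_0$ and combining with (\ref{E:iterate}), we obtain
\begin{equation}\label{E:chain}
\big\langle\ln\det(1+\lambda Y_N)\big\rangle\le\lambda\tr(\rho P_0)+\kappa\sum_{k=0}^N\frac{J_k}{a_k}.
\end{equation}

It remains to choose the weights. Take any admissible family with $u>0$, and set
\begin{equation}
u_k=\kappa^{-1/2}\sum_{j\ge k}\sqrt{a_j\sigma_j},\qquad u_{N+1}=0,\qquad P_k=(1+\lambda u_k^2)^{-1/2}.
\end{equation}
Because the systems are nested, $u_k$ acts on $X_k$. The reason for this choice is the identity, valid for $x,y\ge0$,
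\begin{equation}\label{E:int1}
\int_0^\infty\left[\sqrt{\frac{1+\lambda x^2}{1+\lambda y^2}}+\sqrt{\frac{1+\lambda y^2}{1+\lambda x^2}}-2\right]\frac{d\lambda}{\lambda^2}
=\Big[2\sqrt{(s+x^2)(s+y^2)}-2s\Big]_{s=0}^{s=\infty}=(x-y)^2,
\end{equation}
where $s=1/\lambda$. Let $(x_i,e_i)$ and $(y_j,f_j)$ be the eigenvalues and eigenvectors of $u_k$ and $u_{k+1}$ on $X_k$. Then $J_k$ is the sum over $i,j$ of the first bracket in (\ref{E:int1}) at $(x_i,y_j)$, weighted by $|\langle e_i|f_j\rangle|^2$. So, whether or not the two operators commute,
\begin{equation}\label{E:cost}
\int_0^\infty J_k\,\frac{d\lambda}{\lambda^2}=\sum_{i,j}|\langle e_i|f_j\rangle|^2(x_i-y_j)^2=\|u_k-u_{k+1}\|^2=\frac{a_k}{\kappa}\tr\sigma_k .
\end{equation}
The total price of all the steps is therefore $\sum_k\tr\sigma_k\le1$, however large $N$ is.

Finally, for $x>0$,
\begin{equation}\label{E:int2}
\int_0^\infty\left[\frac{\lambda}{\sqrt{1+\lambda x^2}}-\ln(1+\lambda)\right]\frac{d\lambda}{\lambda^2}=\ln4-1-2\ln x .
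\end{equation}
(With a lower cutoff $\epsilon$, the two terms integrate to $\ln[4/(\epsilon x^2)]$ and $1-\ln\epsilon$, up to terms that vanish with $\epsilon$.) We insert (\ref{E:chain}) into the average of (\ref{E:det}), and use (\ref{E:cost}) and (\ref{E:int2}). Since $u_0=\kappa^{-1/2}u$,
\[
\langle S\rangle\le\ln4-1-2\tr(\rho\ln u_0)+\sum_k\tr\sigma_k\le-2\tr(\rho\ln u)+\ln(4\kappa).
\]
Taking the infimum over admissible families completes the proof of (\ref{E:main}).

\subsection{Typical histories and larger quanta}

The estimate also holds for typical individual histories. Put $x=S-\cS$, so that $\langle e^{-x}\rangle\le1$ and $\langle x\rangle\le C$. Markov's inequality and the elementary bound $|x|\le x+2e^{-x-1}$ give
\begin{equation}
\mathrm{Prob}\big(S\le\cS-y\big)\le e^{-y},\qquad\big\langle|S-\cS|\big\rangle\le C+\frac2e .
\end{equation}

If the $U_k$ are Haar distributed, the bound (\ref{E:C}) remains valid when each $R_k$ consists of any number of qubits. To see this, write $R_k=R'R''$ and follow $U_k$ by an independent Haar unitary on $H_kR''$. The product is again Haar distributed. So the step can be split into two steps without changing the distribution of $\cN$, and the intermediate hole is larger than $H_k$. The form $\cP$ is unchanged, and hence so is $\cS$, by (\ref{E:dual}) and (\ref{E:cont}). Repeating this reduces every emission to a single qubit.

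\section{Explicit entropy budgets}

Write $\cS_H$ and $\cS_R$ for the values of (\ref{E:S}) when $E_1$ is trivial and when $E_1=E$. For any state and any accretion history, the relations (\ref{E:ASV}) are replaced by
\begin{equation}\label{E:budget}
\cS_H+\cS_R-S_E\;\le\;\langle I_{H:R}\rangle\;\le\;\cS_H+\cS_R-S_E+2C .
\end{equation}
The sum rule $S_H+S_R\approx S_E$ thus holds with bounded average error if and only if $\cS_H+\cS_R-S_E$ is bounded.

The minimization is immediate when every $\rho_k$ is proportional to a projector, of rank $r_k$ say. Take $\sigma_k=a_k\rho_k/(r_k\cP(\rho))$. Then $u$ acts on the support of $\rho$ as the number $\cP(\rho)^{1/2}$. (If $u$ is singular, add a small multiple of the identity to $\sqrt{\sigma_0}$ and rescale.) This saturates (\ref{E:dual}), so for such ``flat'' states
\begin{equation}\label{E:flat}
\cS=-\ln\sum_{k=0}^N\frac{a_k}{r_k}.
\end{equation}

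\subsection{Uncorrelated infall and entropy production}

Let $H_0,F_1,\dots,F_N$ be in a product of flat states of ranks $m_0,\dots,m_N$, purified by $E$. For $\cS_H$ the ranks are $r_0=m_0\cdots m_N=e^{S_E}$ and $r_k=m_{k+1}\cdots m_N$. For $\cS_R$ they are $r_0/r_k$. Therefore
\begin{equation}\label{E:product}
0\;\le\;\langle I_{H:R}\rangle+\ln\Big[\Big(\sum_k\frac{a_k}{r_k}\Big)\Big(\sum_ka_kr_k\Big)\Big]\;\le\;2C .
\end{equation}
If all the inputs are maximally mixed, so are $H$ and $R$. Equation (\ref{E:purity}) then gives $\cS_H=\ln n_H$ and $\cS_R=\ln n_R$, the logarithm in (\ref{E:product}) vanishes, and we recover the sum rule of (\ref{E:ASV}).

Suppose instead that the hole starts with its full Bekenstein entropy, $m_0=n_0$, and that only vacuum falls in. With $a=a_0$ and $b=\sum_{k\ge1}a_k$,
\begin{equation}\label{E:irreversible}
\cS_H=-\ln\big(a/n_0+b\big),\qquad\cS_R=-\ln\big(a+b/n_0\big).
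\end{equation}
For a shrinking hole $3/4\le b\,n_H\le2$, while $1-\sum_kn_k^{-2}\le a\,n_R\le1$. As long as this last sum is small, $\langle S_R\rangle=\min\{\ln n_R,\ \ln n_0+\ln n_H\}+O(1)$. This is the behaviour that Page proposed for initially mixed holes \cite{Page:time}, and (\ref{E:irreversible}) fixes the additive term to within $C$.

\subsection{An isolated hole with an arbitrary spectrum}

Let nothing fall in, and let the initial state of the hole have eigenvalues $p_i$. For $\cS_H$ the systems $X_1,\dots,X_N$ are trivial, and (\ref{E:fixed}) reads $u=a\nu+b\tr\nu$. It is solved by a diagonal $u$, for which $\nu$ has entries $p_i/u_i$:
\begin{equation}
\cS_H=-2\sum_ip_i\ln u_i,\qquad u_i=y+\sqrt{y^2+ap_i},\qquad 2y=b\sum_i\frac{p_i}{u_i}.
\end{equation}
The last equation has exactly one positive root, since its right side decreases with $y$. From $u_i\ge2y$ we get $4y^2\le b$, and so $u_i^2<e\max\{ap_i,b\}$. On the other hand, the trial family $\sigma_0=\rho/2$, $\sigma_k=a_k/(2b)$ has $u_i^2\ge\frac12\max\{ap_i,b\}$. Hence
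\begin{equation}
\Big|\,\cS_H-\sum_ip_i\min\{-\ln(ap_i),\,-\ln b\}\,\Big|<1 .
\end{equation}
The minimum over cuts is taken separately for each eigenvalue, as Akers and Penington found for mixtures \cite{AP}.

For example, take an equal mixture of a pure state and the maximally mixed state, with $1\ll n_R\ll n_H$. Then $\langle S_H\rangle=\frac12\ln(n_Hn_R)+O(1)$. The R\'enyi estimate $-\ln\cP(\rho)$ gives $\ln n_R+O(1)$, and (\ref{E:mincut}) gives $\min\{\ln n_H,\frac12\ln(n_Hn_R^3)\}+O(1)$. Both are wrong by unbounded amounts.

\subsection{A stationary mirror}

Now let the hole absorb and emit at the same rate, so that $n_k=n$ and $\dim F_k=d_k=d$. Let $H_0$ be maximally entangled with $E_2$, and each $F_k$ with its own partner in $E_1$. This is the Hayden--Preskill mirror \cite{HP}, run continuously. The information about the infalling matter that the hole retains is
\[
I_{H:E_1}=\ln n+N\ln d-S .
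\]
All $N+1$ cuts in (\ref{E:mincut}) are degenerate, and each predicts $I_{H:E_1}=0$.

The state is flat, with $r_0=n$ and $r_k=d^k$. Using $\beta=n(1-\theta)$, the sum in (\ref{E:flat}) is geometric, and we find
\begin{equation}\label{E:mirror}
\Lambda-C\le\langle I_{H:E_1}\rangle\le\Lambda,\qquad\Lambda=\ln\big[n^2-(n^2-1)\,\theta^N\big].
\end{equation}
For qubits, with $n$ large and $N\ll n^2$, we have $\Lambda\approx\ln(1+3N/4)$. The mirror thus builds up a logarithmic backlog of information, which approaches $2\ln n$ after a number of steps of order $n^2$. Similar logarithms are known for products of large random matrices and for purification by random measurements \cite{CNZ,FHH}. Equation (\ref{E:mirror}) controls the von Neumann quantity for unitary dynamics, at every $n$ and $N$.

\subsection{The size of the error}

The constant in (\ref{E:main}) cannot be replaced by a quantity that vanishes for large holes. For a pure isolated hole with Haar dynamics and $n_H=n_R=m\to\infty$, Page's formula \cite{Page:subsystem} gives $\langle S\rangle=\ln m-\frac12+o(1)$, while $\cS=\ln[(m^2+1)/(2m)]$. The difference tends to $\ln2-\frac12$.

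For general 2-designs, logarithmic growth of $C$ with $d$ is also unavoidable. Take the stationary mirror with $d$ prime, $n$ a large power of $d$, and random Clifford unitaries, which form a 2-design \cite{GAE}. The state is a stabilizer state, so $I=I_{H:E_1}$ is an integer multiple of $\ln d$, and therefore $I\le(e^I-1)(\ln d)/(d-1)$. By (\ref{E:main}) we have $\langle e^I\rangle\le e^\Lambda\le1+N$. With $N=\lfloor(d-1)/\ln d\rfloor$ it follows that $\langle I\rangle\le1$. Hence, for large $d$,
\[
\langle S\rangle-\cS=\Lambda-\langle I\rangle\ge\ln d-\ln\ln d-O(1).
\]

\section{Discussion}

We began by bounding the effect of one emission on a weighted determinant. Because the price of changing the weight is quadratic, and can be integrated exactly, the prices of any number of emissions add up to a bounded total. A matching lower bound followed from the average purity alone.

Applied to the tripartite system, this determines each entry of the entropy budget to within 1 nat, for any initial state and any accretion history. In the uniformly random case the bounds (\ref{E:ASV}) remain numerically sharper; what is new is that a bounded error persists for all states. The dual form (\ref{E:dual}) shows that two replicas are enough to fix the von Neumann entropy to this accuracy, provided that they are evaluated on a suitably adjusted input state. Within this model, that supplies a formula for the regime that Akers and Penington left open. It also shows exactly when the sum rule of Alonso-Serrano and Visser survives contact with the environment, and by how much it fails otherwise.

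The model has its limits. It assumes unitarity and complete scrambling between emissions, and it does not impose energy conservation. The minimization (\ref{E:S}) is over large matrices in general, although any trial family in (\ref{E:S}), or trial state in (\ref{E:dual}), gives a rigorous bound. Our proof uses the fact that the cuts are nested, so it does not cover arbitrary subsets of the radiation. Finally, for qubits and large holes the best constant in (\ref{E:main}) lies between $\ln2-\frac12$ and $\ln\frac83$, and we have not determined it.

\end{document}
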